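\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ten}{{\bf 10}}
\newcommand{\fb}{\overline{\bf 5}}
\newcommand{\Hb}{\overline H}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\FUTB}{{\bf FUTB}}
\newcommand{\FUTC}{{\bf FUTC}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\begin{center}
{\large\bf Finite Theories and the Masses of\\[.3em]
Down Quarks and Charged Leptons}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The finite $SU(5)$ model \FUTB\ predicts the masses of the top quark and of
the light Higgs boson. Like its three-generation successors, it also implies
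$m_\mu/m_e=m_s/m_d$, which is wrong by a factor of about ten. We remove this
relation without new fields or non-renormalizable operators. Starting from the
most general superpotential, we prove that finiteness leaves exactly one way to
do so without trilinear R-parity violation at low energies: the matter and
Higgs anti-quintets must exchange their roles. We then construct an all-loop
finite model of this kind and solve in closed form for parameters that
reproduce the six light charged fermion masses and the CKM matrix. The model
keeps the top Yukawa coupling, $b$--$\tau$ unification and the stop-sector
boundary conditions behind the Higgs mass prediction of \FUTB. It requires
tuned superheavy mass terms. We also prove that in every model of this kind
matter parity is broken at the unification scale and dimension-five baryon
number violation is present. The nucleon lifetime problem of finite $SU(5)$ is
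not solved here.
\end{abstract}

\section{The idea}

A unified theory is expected to explain some of the parameters of the Standard
Model. The method of reduction of couplings \cite{Zim} pursues this aim by
searching for relations that are invariant under the renormalization group. Its
most restrictive outcome is a Finite Unified Theory (FUT), in which all
$\beta$-functions vanish. For $N=1$ supersymmetric theories this property can be
decided from one-loop data \cite{PW,Jones,EKT,LPS}. If the gauge group is
$SU(5)$, with three generations and an adjoint to break the symmetry, a single
particle content remains \cite{HPS}: three $\ten$, seven $\fb$, four ${\bf 5}$
and one ${\bf 24}$.

This theory gave an early prediction of the top quark mass \cite{KMZ}, and was
later supplied with a sum rule for the soft masses \cite{KKMZ}. Heinemeyer,
Mondrag\'on and Zoupanos \cite{HMZ08,HMZ13} singled out the version \FUTB\ with
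$\mu<0$. Its boundary conditions at the unification scale,
\begin{equation}
y_t^2=\tfrac45\,g^2,\qquad y_b^2=y_\tau^2=\tfrac35\,g^2,
\label{futb}
\end{equation}
led them to $m_t\simeq172$~GeV and $M_h\simeq121$--$126$~GeV. Later analyses
\cite{upd} have refined the low-energy calculation for the same model.

The light generations have been less successful. Quark mixing was included in
Refs.~\cite{DHK,BEG} and, more recently, in Ref.~\cite{EMPZ}. In all these
models down quarks and charged leptons share one Yukawa matrix. The double ratio
$(y_\mu/y_e)/(y_s/y_d)$ is then equal to one, while the data give about eleven
\cite{BBT}. The difficulty has been known since 1985 \cite{BJR,DHK}, and the
usual remedies are not available in a FUT. A ${\bf 45}$ \cite{GJ} does not fit
into the gauge $\beta$-function, higher-dimensional operators are not finite,
and non-proportional $A$-terms \cite{DMP} depart from the finiteness relation
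for the soft trilinear couplings. An additional vector-like pair of matter
quintets \cite{BBT} cannot be added either.

Our starting point is a simple observation. In the known finite models each
$\ten$ couples to a set of three and to a set of four anti-quintets. The three
have always been read as matter and the four as Higgs fields. The finiteness
conditions do not require this. If the \emph{four} are matter, one combination
of them becomes superheavy, and it can be a different combination for triplets
and for doublets. The mechanism of Ref.~\cite{BBT} then operates with the fields
that are already present. Superheavy masses that mix matter and Higgs
anti-quintets have been used in non-finite $SU(5)$ by Koide \cite{Koide} and by
Bajc and Di Luzio \cite{BD}. The latter correct the mass relations at the cost
of large lepton number violating couplings. In the construction below all
trilinear R-parity violating couplings of the light fields vanish.

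We prove that this exchange is the only possibility (Theorem~1), and we realize
it in an all-loop finite model, \FUTC, which accommodates the observed masses
and quark mixing (Theorem~2). We then relate its spectrum to that of \FUTB, and
show that the corrected masses force dimension-five baryon number violation
(Theorem~3). All results are analytic. Low-energy numbers are quoted from the
literature.

\section{Theoretical basis}

\subsection{Finiteness conditions for $SU(5)$}

We denote the fields by $\ten_i$ ($i=1,2,3$), $H_a$ ($a=1,\dots,4$), $\Psi_A$
($A=1,\dots,7$) and $\Sigma$. We do not impose R-parity, so the seven
anti-quintets $\Psi_A$ are on the same footing. The most general renormalizable
superpotential is
\begin{equation}
W=\tfrac12U^a_{ij}\ten_i\ten_jH_a+\tfrac12\Lambda^i_{AB}\ten_i\Psi_A\Psi_B
+\Psi_A(f_{aA}\Sigma+m_{aA})H_a
+\tfrac{\lambda}{3}\Tr\Sigma^3+\tfrac{m_\Sigma}{2}\Tr\Sigma^2 ,
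\label{W}
\end{equation}
with $U^a$ symmetric and $\Lambda^i$ antisymmetric. The one-loop gauge
$\beta$-function vanishes. In the normalization of Refs.~\cite{KMZ,BEG,EMPZ} the
one-loop anomalous dimensions vanish if and only if
\begin{align}
3\sum_a(U^aU^{a\dagger})_{ij}+\Tr(\Lambda^i\Lambda^{j\dagger})
&=\tfrac{36}{5}g^2\delta_{ij},\label{c10}\\
4\sum_i\Lambda^{i\dagger}\Lambda^i+\tfrac{24}{5}f^\dagger f
&=\tfrac{24}{5}g^2\,{\bf 1}_7,\label{cpsi}\\
3\Tr(U^aU^{b\dagger})+\tfrac{24}{5}(ff^\dagger)_{ab}
&=\tfrac{24}{5}g^2\delta_{ab},\label{cH}\\
\Tr ff^\dagger+\tfrac{21}{5}|\lambda|^2&=10g^2.\label{c24}
\end{align}
Let $\|\cdot\|^2$ be the sum of the squared moduli of all entries. The traces of
the first three conditions are
\[
3\|U\|^2+\|\Lambda\|^2=\tfrac{108}{5}g^2,\quad
4\|\Lambda\|^2+\tfrac{24}{5}\|f\|^2=\tfrac{168}{5}g^2,\quad
3\|U\|^2+\tfrac{24}{5}\|f\|^2=\tfrac{96}{5}g^2 .
\]
Every solution therefore has
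\begin{equation}
\|f\|^2=g^2,\qquad |\lambda|^2=\tfrac{15}{7}g^2 .
\label{trace}
\end{equation}

\subsection{All-loop results}
\label{sec:all}

The theorem of Ref.~\cite{LPS} applies to isolated solutions of
(\ref{c10})--(\ref{c24}). The solution used below depends on continuous angles.
That such families also extend to all orders is known \cite{Jones,EKT,LS,GKSTW}.
We recall the argument, in the form suggested by Ref.~\cite{GKSTW}, because we
need the shape of the corrections.

Collect the cubic couplings into a tensor $C$, and let $C=gC_0$ solve the
one-loop conditions. For a Hermitian flavour matrix $Z$, let $Z\cdot C$ be the
sum of its actions on the three indices of $C$, and let $e^ZC$ be the
corresponding finite transformation. We use two exact results. The first is
$\beta_C=\gamma\cdot C$. The second is that in the NSVZ scheme \cite{NSVZ}
$\beta_g$ is proportional to
$\sum T(R)-3C_2(G)-2\Tr(C_2\gamma)/\dim G$. At one loop,
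\begin{equation}
16\pi^2\Tr(Z'\gamma^{(1)})=\tfrac16\langle C,Z'\cdot C\rangle-2g^2\Tr(Z'C_2).
\label{mom}
\end{equation}

Let $G_0$ be the group of unitary flavour transformations that fix $C_0$, and
let $\cH$ be the space of Hermitian flavour matrices commuting with $G_0$. Split
it orthogonally as $\cH_0\oplus\cH_1$, where $\cH_0$ consists of the matrices
with $Z\cdot C_0=0$. Put $C=g\,e^ZC_0$ with $Z\in\cH_1$. This $C$ is invariant
under $G_0$, so $\gamma\in\cH$. To first order in $Z$ the right side of
(\ref{mom}) equals $\frac13g^2\,{\rm Re}\langle Z\cdot C_0,Z'\cdot C_0\rangle$,
which is a positive definite form on $\cH_1$. Hence the $\cH_1$ component of
$\gamma$ can be set to zero order by order, by a unique series
$Z=\sum_{n\ge1}Z_ng^{2n}$.

The remaining $\gamma$ lies in $\cH_0$. It generates a subgroup of $G_0$ and
commutes with $Z$, so $\beta_C=g\,e^Z(\gamma\cdot C_0)=0$. Equation~(\ref{mom})
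at $C=gC_0$ gives $\Tr(Z'C_2)=0$ for all $Z'\in\cH_0$, so $\beta_g=0$ as well.

The all-loop couplings thus differ from the one-loop ones only by the linear
transformation $e^Z$ of the fields. We apply the same transformation to the mass
terms. The ranks of the mass matrices and the vanishing of couplings among the
light fields are then unchanged, and the light Yukawa matrices are multiplied on
both sides by matrices $1+O(g^2)$. From now on we use the lowest-order couplings
and tree-level matching.

\subsection{The light fields}

The vacuum $\langle\Sigma\rangle=v\,{\rm diag}(2,2,2,-3,-3)$, with
$v=m_\Sigma/\lambda$, gives the $4\times7$ triplet and doublet mass matrices
\begin{equation}
M_T=m+2vf,\qquad M_D=m-3vf .
\end{equation}
Neglecting weak-scale masses, the light fields are those of the MSSM when $M_T$
has rank four and $M_D$ has rank three. The $d^c$ quarks then span
$\cD=\ker M_T\subset\mathbb C^7$, of dimension three. The light doublets span
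$\cK=\ker M_D$, of dimension four. The leptons span a three-dimensional subspace
$\cL\subset\cK$, and $H_d$ is the unit vector $h\in\cK$ orthogonal to $\cL$.
Finally, $H_u$ is the unit vector $u\in\mathbb C^4$ with $u^TM_D=0$.

The cubic couplings of the light fields are restrictions of (\ref{W}). Thus
$Y_u=\sum_au_aU^a$, while $Y_d$ and $Y_e$ are the restrictions to $\cD$ and to
$\cL$ of one linear map,
\begin{equation}
(\hat Yx)_i=x^T\Lambda^ih .
\label{Yhat}
\end{equation}
In both matrices the rows carry the index of the $\ten$. The couplings
$u^cd^cd^c$, $QLd^c$ and $LLe^c$ are the restrictions of $\Lambda^i$ to
$\cD\times\cD$, $\cD\times\cL$ and $\cL\times\cL$. They are all absent exactly
when
\begin{equation}
x^T\Lambda^iy=0\qquad\mbox{for all }x,y\in\cD+\cL\mbox{ and all }i .
\label{iso}
\end{equation}

\section{Selecting the model}

Condition (\ref{iso}) turns out to be very restrictive in a finite theory.

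\head{Theorem 1:}
Consider the theory (\ref{W}) and suppose that
\begin{enumerate}
\item the finiteness conditions (\ref{c10})--(\ref{c24}) hold;
\item the light fields are those of the MSSM, and $Y_d\neq0$;
\item the trilinear R-parity violating couplings of the light fields vanish.
\end{enumerate}
Then either $\cD=\cL$ and $Y_d=Y_e$, or all of the following hold.
\begin{enumerate}
\item[(a)] The space $\cI=\cD+\cL$ has dimension four. The matrices $\Lambda^i$
only connect $\cI$ with its orthogonal complement $\cJ$. The coupling $f$
vanishes on $\cJ$ and has rank two.
\item[(b)] The Yukawa couplings, in increasing order in each sector, obey
\begin{gather}
\max(y_d,y_e)\le\min(y_s,y_\mu),\qquad
\max(y_s,y_\mu)\le\min(y_b,y_\tau),\label{inter}\\
\max(y_d^2,y_e^2)+\max(y_s^2,y_\mu^2)+\max(y_b^2,y_\tau^2)\le\tfrac65g^2 .
\label{bound}
\end{gather}
\item[(c)] The superpotential has no matter parity, that is, no $Z_2$ flavour
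symmetry under which the $\ten_i$, $\cD$ and $\cL$ are odd and $\Sigma$ is even.
\end{enumerate}

Statement (a) is the exchange described in Section~1: the adjoint couples to
four matter anti-quintets and not to the three Higgs anti-quintets. Statement
(c) explains why the solution was not met before. Every finite $SU(5)$ model with
a matter parity and the MSSM spectrum has $Y_d=Y_e$, however the parities of the
quintets are assigned. The inequalities (\ref{inter}) are satisfied by the data.

\head{Proof:}
Let $k=\dim\cI$. By (\ref{iso}) the $\cI\cI$ block of each $\Lambda^i$ vanishes.
Taking the trace of (\ref{cpsi}) over $\cI$ and over $\cJ$, and using
(\ref{trace}), we find
\begin{align*}
4\|\Lambda_{\cI\cJ}\|^2+\tfrac{24}{5}\big(g^2-\|f_\cJ\|^2\big)
&=\tfrac{24}{5}\,k\,g^2,\\
4\|\Lambda_{\cI\cJ}\|^2+4\|\Lambda_{\cJ\cJ}\|^2+\tfrac{24}{5}\|f_\cJ\|^2
&=\tfrac{24}{5}(7-k)\,g^2 .
\end{align*}
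Their difference is
\begin{equation}
(4-k)\,g^2=\|f_\cJ\|^2+\tfrac{5}{12}\|\Lambda_{\cJ\cJ}\|^2 .
\end{equation}
Hence $k\le4$. If $k=3$, then $\cD=\cL$ and $Y_d=Y_e$. Otherwise $k=4$,
$f_\cJ=0$ and $\Lambda_{\cJ\cJ}=0$.

In the second case let $n_d$ and $n_e$ be the unit vectors in $\cI$ orthogonal to
$\cD$ and to $\cL$. They are linearly independent. On $\cI$ we have
$M_T=t_Tn_d^\dagger$ and $M_D=t_Dn_e^\dagger$ for some $t_T,t_D\in\mathbb C^4$.
Here $t_D\neq0$, since otherwise $\cK=\cI$, so that $h\in\cI$ and $Y_d=0$. On
$\cJ$ both mass matrices equal the same $4\times3$ matrix $m_\cJ$. Because $M_T$
has rank four, $m_\cJ$ has rank three and $t_T$ lies outside its image. Because
$M_D$ has rank three, $t_D$ lies in that image. So $t_T$ and $t_D$ are
independent, and $5vf=t_Tn_d^\dagger-t_Dn_e^\dagger$ has rank two. This proves
(a).

Regard $\hat Y$ as a $3\times4$ matrix on $\cI$, with singular values
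$a_1\le a_2\le a_3$, and put $a_0=0$. Then
$Y_dY_d^\dagger=\hat Y\hat Y^\dagger-(\hat Yn_d)(\hat Yn_d)^\dagger$, and
similarly for $Y_e$. By eigenvalue interlacing the $i$-th singular values of
$Y_d$ and $Y_e$ both lie in $[a_{i-1},a_i]$, which gives (\ref{inter}). Only the
component $h_\cJ$ of $h$ contributes to $\hat Y$, so (\ref{cpsi}) gives
$\sum a_i^2=\sum_i|\Lambda^ih_\cJ|^2=\frac65g^2|h_\cJ|^2$. This gives
(\ref{bound}).

Since $f$ has rank two and $\|f\|^2=g^2$, its singular values are smaller than
$g$. By (\ref{cH}) the four matrices $U^a$ are then linearly independent. A
matter parity would therefore make all four $H_a$ even. It would also make $\cI$
odd, and so forbid $f$ altogether, contrary to (\ref{trace}). This proves (c).
\hfill$\square$

\subsection{\FUTC}
\label{sec:futc}

We now construct a model of the second type. We write $\fb_1,\dots,\fb_4$ for the
fields in $\cI$, with basis vectors $e_1,\dots,e_4$, and $\Hb_1,\Hb_2,\Hb_3$ for
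those in $\cJ$. The cubic superpotential is
\begin{align}
W_C={}&\sqrt{\tfrac85}\,g\;\tfrac12\ten'_1\ten'_1H_1
+\sqrt{\tfrac45}\,g\left[\tfrac12\ten'_2\ten'_2H_2+\tfrac12\ten'_3\ten'_3H_3
+\ten'_2\ten'_3H_4\right]\nonumber\\
&+\sqrt{\tfrac35}\,g\left[(\ten_1\fb_2+\ten_2\fb_1)\Hb_1
+(\ten_1\fb_3+\ten_3\fb_1)\Hb_2+(\ten_2\fb_4+\ten_3\fb_3)\Hb_3\right]\nonumber\\
&+\sqrt{\tfrac12}\,g\left[\fb_2\Sigma H'_2+\fb_4\Sigma H'_3\right]
+\sqrt{\tfrac{15}{7}}\,\frac g3\Tr\Sigma^3 ,
\label{WC}
\end{align}
where $\ten'_i=V_{ij}\ten_j$ and $(H'_2,H'_3)=(H_2,H_3)\,O$, with $V\in U(3)$ and
$O\in U(2)$. The first line is the up-quark sector of \FUTB, and all the
numerical coefficients occur in that model. The second line is of the monomial
type used in Ref.~\cite{BEG}. A unitary rotation between the two sectors was
introduced in Ref.~\cite{DHK}.

To check finiteness, note that two monomials in the same line share at most one
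field. Each line therefore contributes diagonally to (\ref{c10})--(\ref{cH}). In
units of $g^2$ the contributions of the three lines are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
&$\ten_i$&$H_1,H_4$&$H_2,H_3$&$\fb_1,\fb_3,\Hb_k$&$\fb_2,\fb_4$&$\Sigma$\\ \hline
first line&$24/5$&$24/5$&$12/5$&0&0&0\\
second line&$12/5$&0&0&$24/5$&$12/5$&0\\
third line&0&0&$12/5$&0&$12/5$&$1+9$\\ \hline
sum&$36/5$&$24/5$&$24/5$&$24/5$&$24/5$&$10$\\ \hline
\end{tabular}
\end{center}
Each entry multiplies a unit matrix, so $V$ and $O$ drop out. The conditions are
satisfied, and by Section~\ref{sec:all} the model is finite to all orders.

The mass terms are not restricted by finiteness, and as usual they select the
light fields \cite{Leon}. Choose an angle $0<\theta<\pi/2$, a vector
$h_\cJ=(h_1,h_2,h_3)\in\cJ$ of length $\cos\theta$, a unit vector
$u=(u_1,u_2,u_3,0)$ with $u_3\neq0$, and two independent unit vectors
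\begin{equation}
\ell_d=c_d\,e_2+s_d\,e^{i\alpha_d}e_4,\qquad
\ell_e=c_e\,e_2+s_e\,e^{i\alpha_e}e_4 ,
\end{equation}
with $c_{d,e},s_{d,e}\ge0$. Choose $O$ so that $u^Tf\ell_d=0$. Then
$u^Tf\ell_e\neq0$, because $u^Tf\neq0$. Define $m$ on $\cI$ by
\begin{equation}
me_1=me_3=0,\qquad m\ell_d=-2v\,f\ell_d,\qquad m\ell_e=3v\,f\ell_e .
\label{mI}
\end{equation}
It follows that
\[
M_T\ell_d=0,\qquad M_T\ell_e=5vf\ell_e,\qquad
M_D\ell_e=0,\qquad M_D\ell_d=-5vf\ell_d .
\]
Let $n_e$ be the unit vector orthogonal to $\ell_e$ in the plane of $e_2$ and
$e_4$. The vector $M_Dn_e$ is a non-zero multiple of $f\ell_d$, so it lies in the
hyperplane $\{z:u^Tz=0\}$. Let $m_\cJ$ be any isomorphism of $\cJ$ onto this
hyperplane such that
\begin{equation}
m_\cJ h_\cJ=-\sin\theta\;M_Dn_e .
\label{mJ}
\end{equation}

The image of $M_D$ is this hyperplane, while the image of $M_T$ also contains
$f\ell_e$. The ranks are therefore three and four, as required. The light fields
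are $u$ and
\begin{equation}
\cD={\rm span}(e_1,\ell_d,e_3),\qquad\cL={\rm span}(e_1,\ell_e,e_3),\qquad
h=h_\cJ+\sin\theta\;n_e .
\end{equation}
Since $\cD,\cL\subset\cI$, condition (\ref{iso}) holds exactly. A weak-scale
shift of $m_\cJ$ generates the $\mu$-term and leaves $\cD$ and $\cL$ massless.

Besides the usual doublet--triplet tuning, (\ref{mI}) imposes twelve texture
zeros on $m$ and two determinant conditions on its remaining $2\times2$ block.
These conditions are stable by the non-renormalization theorem, but by
Theorem~1(c) no matter parity enforces them.

\subsection{Predictions for quark and lepton masses}

In the primed basis the up-quark matrix is
$Y_u=g\,{\rm diag}\big(\sqrt{8/5}\,u_1,\sqrt{4/5}\,u_2,\sqrt{4/5}\,u_3\big)$. The
normalization of $u$ gives
\begin{equation}
y_t^2+y_c^2+\tfrac12y_u^2=\tfrac45g^2 .
\label{top}
\end{equation}
For the other two sectors we write $h_\cJ=h_3(\sqrt\xi,\sqrt\eta,1)$, with
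$h_3,\xi,\eta>0$. Then (\ref{Yhat}) becomes
\begin{equation}
Y_{d,e}=y_0\begin{pmatrix}0&c\sqrt\xi&\sqrt\eta\\
\sqrt\xi&s\,e^{i\alpha}&0\\ \sqrt\eta&0&1\end{pmatrix},\qquad
y_0^2=\frac35\,\frac{g^2\cos^2\theta}{1+\xi+\eta},
\label{tex}
\end{equation}
where $(c,s,\alpha)$ carries the label $d$ or $e$. For small $s$ the two matrices
differ mainly in the $22$ entry, as in the Georgi--Jarlskog texture \cite{GJ},
although there is no ${\bf 45}$.

\head{Theorem 2:}
Let the following be given:
\begin{enumerate}
\item positive numbers $y_u,y_c,y_t$ obeying (\ref{top}), and any CKM matrix;
\item a positive number $y_0$ with $y_0^2\le0.59\,g^2$;
\item positive numbers $y_d,y_s,y_e,y_\mu$ with
\begin{equation}
y_\mu\le\frac{y_0}{10},\qquad2\le\frac{y_\mu}{y_s}\le10,\qquad
\frac{y_s}{y_d}\ge15,\qquad
\frac13\le\kappa\equiv\frac{y_ey_\mu}{y_dy_s}\le3 .
\label{hyp}
\end{equation}
\end{enumerate}
Then the parameters of \FUTC\ can be chosen so that these seven Yukawa couplings
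and the CKM matrix are reproduced exactly. The remaining two couplings satisfy
\begin{equation}
\Big|\frac{y_b}{y_\tau}-1\Big|<3\times10^{-4},\qquad
\Big|\frac{y_\tau}{y_0}-1\Big|<0.006,\qquad
\Big|\frac{y_\tau^2}{\frac35g^2\cos^2\theta}-1\Big|<0.006 .
\label{third}
\end{equation}

The hypotheses contain the measured values with a wide margin. The
unification-scale couplings listed in Ref.~\cite{BBT} give $y_s/y_d\simeq18.6$,
$y_\mu/y_e\simeq211$, $y_\mu/y_\tau\simeq0.06$ and $y_\mu/y_s\simeq4.4$. The first
two ratios hardly depend on $\tan\beta$ or on supersymmetric thresholds when the
first two sfermion generations are degenerate. They imply
$\kappa\simeq0.088\,(y_\mu/y_s)^2$. Thus (\ref{hyp}) holds for all
$2\le y_\mu/y_s\le5.8$, which leaves room for large threshold corrections to
$y_s$.

\head{Proof:}
The up-quark couplings fix $u$. The matrix $V$ rotates $Y_d$ from the left
relative to $Y_u$ and enters nowhere else, so it can be chosen last to give the
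CKM matrix. It remains to treat (\ref{tex}).

Put $x=s^2$. The characteristic polynomial of $YY^\dagger/y_0^2$ is
$z^3-Tz^2+Ez-\Delta$. Here $T$ and $E$ are the sums of the squared moduli of the
entries and of the $2\times2$ minors of $Y/y_0$. Every such minor is a monomial,
and one finds
\begin{align}
T&=1+2\xi+2\eta+(1-\xi)x,\nonumber\\
E&=2\xi+(\xi+\eta)^2+\big[1+2\eta-\xi(1+\xi+\eta)\big]x,\\
\Delta&=|c\,\xi+s\,\eta\,e^{i\alpha}|^2 .\nonumber
\end{align}
Only $\Delta$ depends on the phase, so $x$ and $\alpha$ can be determined one
after the other.

Let $r_j=y_j/y_0$ and $\bar\kappa=\max(1,\kappa)$. We choose
\begin{equation}
\xi=r_dr_s,\qquad\eta=\bar\kappa\,\xi/r_\mu .
\end{equation}
By (\ref{hyp}),
\begin{equation}
r_s\le\tfrac1{20},\qquad\xi\le\tfrac1{15}r_s^2\le\tfrac1{6000},\qquad
\eta\le\tfrac1{10}r_s\le\tfrac1{200},\qquad r_e\le\tfrac1{20}r_\mu .
\label{est}
\end{equation}
In particular $y_0^2(1+\xi+\eta)<\frac35g^2$, so (\ref{tex}) defines an admissible
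$\theta$.

Let $(r_1,r_2)$ stand for $(r_d,r_s)$ or $(r_e,r_\mu)$, and put $S=r_1^2+r_2^2$
and $P=r_1^2r_2^2$. The roots of the polynomial are $r_1^2$, $r_2^2$ and
$\rho=T-S$ exactly when
\begin{equation}
E=P+S\rho,\qquad\Delta=P\rho .
\label{two}
\end{equation}
The first equation is linear in $x$. Its solution is
\begin{equation}
x=S-\frac{2\xi+(\xi+\eta)^2-P-S\xi(3+\xi+\eta-S)}
{1+2\eta-\xi(1+\xi+\eta)-S(1-\xi)} .
\label{x}
\end{equation}
In both sectors $r_s\le r_2\le0.1$, $r_2^2<S<1.005\,r_2^2$ and $P\le9\xi^2$. By
(\ref{est}) the denominator in (\ref{x}) exceeds $0.989$. The two subtracted
terms in the numerator are positive and add up to less than $0.04\,\xi$. The
numerator therefore lies between $0$ and
$2\xi+(\xi+\eta)^2<0.145\,r_s^2$. It follows that
\begin{equation}
0<S-x<0.15\,r_s^2,\qquad0.92\,r_2<s<1.003\,r_2,\qquad0.99<c<1 .
\label{sc}
\end{equation}
In particular $s_d<s_e$, so $\ell_d$ and $\ell_e$ are independent. The third root
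is
\begin{equation}
\rho=1+2\xi+2\eta-\epsilon,\qquad0<\epsilon=S-x+\xi x<4\times10^{-4},
\label{rho}
\end{equation}
and hence $0.999<\sqrt\rho<1.006$.

The second equation in (\ref{two}) reads
\begin{equation}
\big|\,c+w\,e^{i\alpha}\big|=\kappa'\sqrt\rho,\qquad w=\bar\kappa\,s/r_\mu ,
\label{phase}
\end{equation}
with $\kappa'=1$ for quarks and $\kappa'=\kappa$ for leptons. It has a solution
$\alpha$ if $|c-\kappa'\sqrt\rho|\le w\le c+\kappa'\sqrt\rho$. For quarks,
(\ref{hyp}) and (\ref{sc}) give
\[
|c-\sqrt\rho|<0.02,\qquad0.09<w<1.51,\qquad c+\sqrt\rho>1.98 .
\]
For leptons, considering $\kappa\le1$ and $\kappa\ge1$ in turn, they give
\[
|c-\kappa\sqrt\rho|<0.7\,\bar\kappa,\qquad
0.92\,\bar\kappa<w<1.003\,\bar\kappa,\qquad
c+\kappa\sqrt\rho>1.3\,\bar\kappa .
\]
Both phases therefore exist. Finally, $y_b^2$ and $y_\tau^2$ are the two values of
$y_0^2\rho$, so (\ref{third}) follows from (\ref{tex}), (\ref{est}) and
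(\ref{rho}).\hfill$\square$

\section{The model and the Higgs boson mass}

We now compare \FUTC\ with \FUTB. By (\ref{top}) the top Yukawa coupling is that
of (\ref{futb}), up to the negligible charm and up-quark terms. By (\ref{third}),
$b$--$\tau$ unification is retained. The common value of $y_b$ and $y_\tau$
depends on $\theta$. The analysis of \FUTB\ assumes that each light Higgs doublet
comes mostly from the multiplet coupled to the third generation \cite{HMZ13}, and
the corresponding assumption here is that $\theta$ is small. For
$\sin\theta\le0.3$ the couplings $y_b$ and $y_\tau$ are within $5\%$ of
(\ref{futb}). This is the variation of the boundary conditions already allowed in
Ref.~\cite{HMZ13}. The angle cannot be exactly zero, since (\ref{mJ}) would then
leave an extra triplet massless.

Next we include the soft terms. The superpotential (\ref{WC}) conserves the charge
\begin{equation}
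X(\ten)=1,\quad X(H)=-2,\quad X(\fb)=2,\quad X(\Hb)=-3,\quad X(\Sigma)=0 .
\end{equation}
With a real gaugino mass $M$ we take
\begin{equation}
V_{\rm soft}=-M\,(W+{\rm h.c.})
+\phi^\dagger\big(\tfrac13M^2+m_X^2\,X\big)\phi ,
\end{equation}
where $m_X^2$ may have either sign. The trilinear terms are $-MC$, and every
monomial of (\ref{WC}) obeys $m_i^2+m_j^2+m_k^2=M^2$. These are the lowest-order
finiteness conditions for the soft sector \cite{JMY,KKMZ}. The masses are the same
for all generations, and there are two parameters, as in \FUTB.

The holomorphic soft terms are proportional to $W$. At leading order in
$M/M_{\rm GUT}$, the trilinear terms and scalar masses of the light fields are
then obtained by restriction. The soft mass of $\Sigma$ adds only holomorphic
doublet bilinears of order $M^2$ (see Ref.~\cite{KMY}). We adjust the soft
bilinear parameters at this order so that only $H_uH_d$ remains. Writing the sum
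rules of \FUTB\ in the same variables, the boundary conditions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(m^2-\frac13M^2)/m_X^2$&$Q,u^c,e^c$&$H_u$&$d^c,L$&$H_d$\\ \hline
\FUTB&$1$&$-2$&$-3$&$2$\\
\FUTC&$1$&$-2$&$2$&$-3+5\sin^2\theta$\\ \hline
\end{tabular}
\end{center}
The conditions on the stops and on $H_u$ are identical. For $m_X^2=0$ all the soft
boundary conditions are identical.

For $m_X^2\neq0$ the two spectra can be related in closed form. We neglect
$\sin^2\theta$ and the light Yukawa couplings, so that the gauge and Yukawa
couplings, gaugino masses and $A$-terms run in the same way in both models. Let
$q_\phi=1$ for $d^c$ and $L$, $q_\phi=-1$ for $H_d$, and $q_\phi=0$ otherwise. Let
$Y_\phi$ be the hypercharge. At one loop and at any scale $Q$, the soft masses of
\FUTC\ exceed those of \FUTB\ by
\begin{equation}
\delta m_\phi^2(Q)=5m_X^2\left[q_\phi+\frac{Y_\phi}{11}
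\left(\frac{g_1^2(Q)}{g^2}-1\right)\right].
\label{map}
\end{equation}
To verify this, note that both $q$ and $Y$ are conserved by the MSSM Yukawa
couplings. The Yukawa terms therefore cancel in the equation for $\delta m^2$,
which reduces to
$16\pi^2\,d\,\delta m_\phi^2/d\ln Q=\frac65Y_\phi\,g_1^2\Tr(Y\delta m^2)$
\cite{Martin}. Expression (\ref{map}) has the right initial value. It solves this
equation because $\Tr(Yq)=1$, $\Tr Y^2=11$ and
$16\pi^2\,dg_1^2/d\ln Q=\frac{66}{5}g_1^4$.

Non-negative soft masses at the unification scale require
$-M^2/6\le m_X^2\le M^2/9$ in both models. By (\ref{map}) the left and right stop
masses squared then shift by less than $0.013\,M^2$ and $0.051\,M^2$, in opposite
directions. For stop masses squared of order $2M^2$, the leading logarithmic
top--stop correction gives an estimated change in $M_h$ of at most about
$0.1$~GeV. This is far below the theoretical uncertainty of $2$~GeV quoted in
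Ref.~\cite{HMZ13}. In this sense the predictions of $m_t$ and $M_h$ in
Refs.~\cite{HMZ13,upd} carry over to \FUTC. The heavy Higgs bosons, the
right-handed sbottom and the left-handed sleptons do move, by (\ref{map}).
Electroweak symmetry breaking, the $B$-physics constraints and the threshold
correction to $m_b$ therefore need a new scan, which we have not performed.

\section{The model and nucleon decay}

Colour triplet exchange generates the operators $QQQL$ and $u^cu^cd^ce^c$. With
several triplets one might hope to cancel them. Once the mass relations are
corrected, a complete cancellation is impossible.

\head{Theorem 3:}
Under the assumptions of Theorem~1, suppose that $\cD\neq\cL$ and
$\det Y_d\neq0$. Then the tree-level operators $QQQL$ and $u^cu^cd^ce^c$ do not
all vanish.

\medskip
The statement holds for every choice of the superheavy masses, and is not special
to \FUTC.

\head{Proof:}
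By Theorem~1(a), only the antitriplets in $\cJ$ couple to $QL$ and $u^cd^c$. Let
$N$ be the $3\times4$ matrix formed by the $\cJ$ rows of the inverse of $M_T$
restricted to $\cD^\perp$. It has rank three. The $U^a$ are independent, so the
matrices $\tilde U^k=\sum_aN_{ka}U^a$ span a three-dimensional space $\cV$ of
quadratic forms in three variables. For $x\in\cI$ define
\begin{equation}
c_{ijl}(x)=\sum_k\tilde U^k_{ij}\,(\Lambda^lx)_k .
\end{equation}
Integrating out the triplets gives $c_{ijl}(x)(Q_iQ_j)(Q_lL_x)$ for $x\in\cL$ and
$c_{ijl}(x)\,u^c_ie^c_ju^c_ld^c_x$ for $x\in\cD$, up to constant factors. Colour
antisymmetry makes each operator vanish exactly when $c_{ijl}=c_{lji}$, that is,
when $c(x)$ is totally symmetric.

Suppose that all the operators vanish. Then for every $x\in\cI$ the cubic form
$P_x(z)=c_{ijl}(x)z_iz_jz_l$ has its first derivatives in $\cV$. If $P_x=0$, then
$\Lambda^lx=0$ for all $l$, and (\ref{cpsi}) gives $|fx|=g|x|$. This forces $x=0$,
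since the singular values of $f$ are smaller than $g$. The $P_x$ thus form a
four-dimensional space.

We claim that $\cV$ contains infinitely many non-proportional squares of linear
forms. If not, choose independent vectors $w,w'\in\mathbb C^3$ on which none of
the finitely many forms vanishes. The derivative $\partial_w$ maps the
four-dimensional space of cubics into $\cV$, so it annihilates some $P_x\neq0$.
This $P_x$ is not a cube $\omega^3$, because then $\omega^2\in\cV$ and
$\omega(w)=0$. Its derivatives therefore span a two-dimensional subspace of $\cV$
annihilated by $\partial_w$. The same holds for $w'$, and the two subspaces
intersect. A non-zero quadratic form annihilated by both $\partial_w$ and
$\partial_{w'}$ is the square of a linear form vanishing on $w$. This
contradiction proves the claim.

If three of these linear forms were independent, their squares would span $\cV$.
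But the span of $z_1^2,z_2^2,z_3^2$ contains only three squares up to scale. All
the forms therefore lie in a two-dimensional space, and $\cV$ is its symmetric
square. Hence there is a $w\neq0$ with $\partial_w\cV=0$. The quadratic form
$\partial_wP_x$ then has vanishing derivatives, so it is zero. This means that
$\sum_lw_l\Lambda^lx=0$ for all $x\in\cI$, and so $w^TY_d=0$, contrary to
$\det Y_d\neq0$.\hfill$\square$

\medskip
Theorem~3 gives no numerical bound on the lifetime. In \FUTC, as in the earlier
finite models with quark mixing, the triplets couple to the first generation with
strength of order $g$. For such couplings and TeV-scale superpartners, the
lifetimes found in Ref.~\cite{DHK} are far below the experimental limits. We have
not shown that the operators relevant to nucleon decay can be suppressed enough,
and we do not claim that \FUTC\ passes this test.

\section{Conclusions}

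The equality of the down-quark and charged lepton Yukawa matrices is not a
consequence of finiteness in $SU(5)$. It follows from the additional assumption of
a matter parity at the unification scale. Without that assumption, and with no
trilinear R-parity violation among the light fields, exactly one alternative
remains. It has four matter and three Higgs anti-quintets and an adjoint coupling
of rank two.

The model \FUTC\ realizes this alternative to all loop orders, with the particle
content of \FUTB. It retains the top Yukawa coupling, $b$--$\tau$ unification and
the stop-sector boundary conditions of that model. In addition it accommodates the
masses of the electron, the muon and the four light quarks together with the CKM
matrix. To our knowledge no earlier finite $SU(5)$ model does so. These light
masses and mixings are fitted, not predicted.

The cost is a set of tuned superheavy mass terms and one further angle in the
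bottom and tau couplings. Neutrino masses have not been addressed. The main open
problem is nucleon decay. Theorems~1 and~3 narrow it down: a finite $SU(5)$ theory
that obtains the correct masses from its superpotential, without trilinear
R-parity violation, must be of the exchanged type, and its dimension-five
operators can at best be suppressed or confined to harmless flavours.

\end{document}
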